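\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Es}{\operatorname{Es}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Polymer sizes and M\"obius covariance:\\ a Cardy--Saleur relation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardy and Saleur predicted a linear relation among the three standard measures of the size of a long planar polymer. We find the relation that replaces it in arbitrary dimension, and we prove it for every M\"obius covariant family of random curves with a finite second moment. We then prove it unconditionally for loop-erased random walk on $\Z^3$, where it expresses the growth exponent in terms of two amplitude ratios. For three-dimensional self-avoiding walk, whose scaling limit is conjectural, it gives a prediction that agrees with published simulations to within their error of two parts in $10^4$.
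\end{abstract}

\section{Introduction}

\subsection{Overview}

There are three customary ways to say how large a polymer is. If $\eta=(\eta_0,\dots,\eta_n)$ is a path with $\eta_0=0$ and center of mass $\bar\eta$, one sets
\[
R_e^2=|\eta_n|^2,\qquad R_m^2=\frac1{n+1}\sum_i|\eta_i|^2,\qquad R_g^2=\frac1{n+1}\sum_i|\eta_i-\bar\eta|^2 .
\]
These are the squares of the end-to-end distance, the monomer-to-end distance and the radius of gyration. For self-avoiding walk, their means are believed to grow like $D_en^{2\nu}$, $D_mn^{2\nu}$ and $D_gn^{2\nu}$. The amplitudes depend on the lattice, but their ratios should not.

In 1989 Cardy and Saleur \cite{CS} discovered that in the plane these ratios are tied to one another. As corrected by Caracciolo, Pelissetto and Sokal \cite{CPS}, their prediction reads
\begin{equation}\label{e.cs}
\Bigl(2+\frac{y_t}{y_h}\Bigr)D_g-2D_m+\frac12D_e=0,
\end{equation}
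where $y_t=4/3$ and $y_h=91/48$ are the thermal and magnetic exponents. The derivation rests on Zamolodchikov's $c$-theorem, which is special to two dimensions. In three dimensions the amplitudes have been measured with great precision \cite{Cl10,CD}, and they do not satisfy \eqref{e.cs} with the three-dimensional exponents. To our knowledge no substitute has been proposed. The consequences of conformal invariance that have been tested for three-dimensional polymers, by Kennedy \cite{Ke} and Bernard \cite{Be}, concern hitting and visiting probabilities in domains with boundary.

We will show that a substitute exists, and that the finite-dimensional M\"obius group is enough to produce it. Roughly speaking, a M\"obius map close to the identity changes the length of a curve in proportion to its center of mass, and it moves the center of mass in proportion to its second moments. An integration by parts then relates the three sizes.

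There is one nontrivial three-dimensional model of a simple random path whose scaling limit is understood well enough to turn this into a theorem about lattice paths, namely loop-erased random walk. For this model we will prove that
\[
4(\beta+4)D_g-18D_m+5D_e=0,
\]
where $\beta$ is the growth exponent. Neither $\beta$ nor either amplitude ratio is known exactly.

\subsection{M\"obius covariant polymers}

Fix $d\ge2$ and $\beta>0$. Let $\mathcal C$ be the space of continuous curves $\gamma:[0,L]\to\R^d$ of finite duration $L=L(\gamma)$. We write $\gamma_s=\gamma(sL)$ for $s\in[0,1]$, and we give $\mathcal C$ the metric $|L-L'|+\sup_s|\gamma_s-\gamma'_s|$. If $\phi$ is a M\"obius map whose pole is not on $\gamma$, then $\phi\gamma$ is the curve that is at $\phi(\gamma(t))$ at time
\[
\int_0^t|\phi'(\gamma(u))|^\beta\,du .
\]
Here $|\phi'|$ is the local scale factor. In other words, time transforms like a $\beta$-dimensional measure.

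A \textbf{M\"obius covariant family of index $\beta$} consists of probability measures $P_{x,y}$ on curves from $x$ to $y$, for distinct $x,y\in\R^d$, such that
\begin{enumerate}
\item each fixed $z\notin\{x,y\}$ is almost surely not on the curve, and
\item $\phi P_{x,y}=P_{\phi(x),\phi(y)}$ whenever $\phi(x)$ and $\phi(y)$ are finite.
\end{enumerate}
To describe a polymer with a free end, we also have to weight the possible endpoints. For $q>0$, set
\[
\mu_q=\int_{\R^d}|y|^{q-d}P_{0,y}\,dy,\qquad A_q[X]=\mu_q[X;\,L\le1].
\]
For a curve started at $0$, write $y=\gamma_1$, $\bar\gamma=\int_0^1\gamma_s\,ds$ and $r=\max_s|\gamma_s|$, and put
\[
R_e^2=|y|^2,\qquad R_m^2=\int_0^1|\gamma_s|^2ds,\qquad R_g^2=R_m^2-|\bar\gamma|^2 .
\]
By scaling, the ratios of the three numbers $A_q[R_e^2]$, $A_q[R_m^2]$, $A_q[R_g^2]$ are the same as those obtained by conditioning $\mu_q$ on a fixed duration.

\subsection{Theorem statements: the general relation}

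\begin{theorem}\label{t.general}
Let $(P_{x,y})$ be a M\"obius covariant family of index $\beta$ in $\R^d$. Let $q>0$, and suppose that $A_q[r^2]<\infty$. Then
\begin{equation}\label{e.main}
4(\beta+q+2)\,A_q[R_g^2]-2(d+2q+2)\,A_q[R_m^2]+(d+q)\,A_q[R_e^2]=0 .
\end{equation}
There is also an identity for each position along the chain. Write $\Gamma(s,t)=A_q[\gamma_s\cdot\gamma_t]$ and $\bar\Gamma(s)=\int_0^1\Gamma(s,t)\,dt$. Then for $0<s<1$,
\begin{multline}\label{e.profile}
2\beta\,\frac{d}{ds}\Bigl(\int_0^s\Gamma(s,t)\,dt-s\bar\Gamma(s)\Bigr)\\
=(2\beta+2-d)\Gamma(s,s)-2(\beta+q+2)\bar\Gamma(s)+(d+q)\Gamma(s,1).
\end{multline}
\end{theorem}

We stress that no Markov property, restriction property or reversibility is assumed.

\subsection{Theorem statements: loop-erased walk}

Let $S$ be simple random walk on $\Z^3$ started at $0$, and let $\mathrm{LE}$ denote chronological loop erasure. Give a self-avoiding path $\eta$ from $0$ the weight
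\[
w(\eta)=\sum_{t\ge0}\bP\bigl(\mathrm{LE}(S[0,t])=\eta\bigr).
\]
This is the expected amount of time that the evolving loop erasure spends in the state $\eta$. Conditioned on its endpoint, a path chosen with these weights is the usual loop-erased walk between two points. Write $|\eta|$ for the number of steps, and let
\[
\langle X\rangle_N=\frac{\sum_{1\le|\eta|\le N}w(\eta)X(\eta)}{\sum_{1\le|\eta|\le N}w(\eta)} .
\]
In statements about this model, $\beta\in(1,5/3]$ is the growth exponent \cite{Sh}. Simulations give $\beta\approx1.624$ \cite{Wi}.

\begin{theorem}\label{t.lerw}
For each $\bullet\in\{e,m,g\}$, the limit $D_\bullet=\lim_{N\to\infty}N^{-2/\beta}\langle R_\bullet^2\rangle_N$ exists in $(0,\infty)$, and
\begin{equation}\label{e.lerw}
4(\beta+4)D_g-18D_m+5D_e=0 .
\end{equation}
More generally, for each real $k\ge0$ the limits $D_\bullet(k)=\lim_N N^{-(2+k)/\beta}\langle R_\bullet^2R_e^k\rangle_N$ exist in $(0,\infty)$, and
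\[
4(\beta+4+k)D_g(k)-(18+4k)D_m(k)+(5+k)D_e(k)=0 .
\]
\end{theorem}

To deduce this from Theorem \ref{t.general}, we need a scaling limit. For $M>0$, the \textbf{rescaling} of a lattice path is $\eta^M(t)=M^{-1}\eta(M^\beta t)$, with linear interpolation between steps.

\begin{theorem}\label{t.limit}
There is a M\"obius covariant family $(P_{x,y})$ of index $\beta$ in $\R^3$ with the following property. If $y_M\in\Z^3$ and $y_M/M\to y\ne0$, then the rescaled loop-erased walk from $0$ to $y_M$ converges in law, in $\mathcal C$, to $P_{0,y}$.
\end{theorem}

The symmetry behind Theorem \ref{t.limit} is not ours. Kozma \cite{Ko} constructed the scaling limit and proved its invariance under rotations and dilations. Convergence in the natural parametrization is due to Li and Shiraishi \cite{LS2} and to Hern\'andez-Torres, Li and Shiraishi \cite{HLS}. Inversion invariance was recently proved by Cai, Li and Shiraishi \cite{CLS}, following \cite{Cai} (see also \cite{Univ}), and they also discuss unparametrized traces between two points of a domain. We need the parametrized curve between two points of the whole space, and we will derive its properties from the results about the walk from $0$ to $\infty$.

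\subsection{Organization}

Section \ref{s.interp} compares \eqref{e.main} with known cases and with simulations. Section \ref{s.ward} proves Theorem \ref{t.general}. Section \ref{s.overview} collects the facts about loop-erased walk that we use. Section \ref{s.lerw} proves Theorems \ref{t.limit} and \ref{t.lerw}, and Section \ref{s.questions} lists some open problems.

\section{Interpretation}\label{s.interp}

Nothing in this section is used in the proofs.

\subsection{Brownian motion}

For Brownian motion one has $\beta=q=2$, and $\Gamma(s,t)$ is a multiple of $\min(s,t)$. The three sizes $R_g^2,R_m^2,R_e^2$ have means in the ratio $\frac16:\frac12:1$, and \eqref{e.main} becomes $4-(d+6)+(d+2)=0$. With $\Gamma(s,t)=\min(s,t)$, both sides of \eqref{e.profile} equal $6s^2-4s$.

\subsection{Self-avoiding walk}

The discussion here is heuristic, since it assumes that self-avoiding walk has a M\"obius covariant scaling limit. The index should be $\beta=1/\nu$. The critical weight of all walks with at most $N$ steps should grow like $N^{\gamma_{\rm SAW}}$, where $\gamma_{\rm SAW}$ is the usual entropic exponent. Since $\mu_q\{L\le l\}$ scales like $l^{q/\beta}$, we should take $q=\gamma_{\rm SAW}/\nu$. In terms of $y_t=\beta$ and $y_h=(d+q)/2$, relation \eqref{e.main} becomes
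\begin{equation}\label{e.saw}
\Bigl(2+\frac{y_t}{y_h}\Bigr)D_g-2D_m+\frac12D_e=\frac{d-2}{2y_h}\,(2D_g-D_m).
\end{equation}
When $d=2$, this is exactly \eqref{e.cs}.

When $d=3$, simulations \cite{CD,Cl17} give $\nu=0.5875970(4)$, $\gamma_{\rm SAW}=1.156953(1)$, $D_e/D_g=6.253531(10)$ and, on the cubic lattice, $D_e=1.220322(18)$. We can use these to predict $D_m$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Source & $D_m$\\
\hline
The planar formula \eqref{e.cs}, with three-dimensional exponents & $0.567$\\
The relation \eqref{e.saw} & $0.58683$\\
Direct simulation \cite{Cl10} & $0.58687(12)$\\
\hline
\end{tabular}
\end{center}

No parameter has been fitted. One may read the agreement as evidence that three-dimensional self-avoiding walk is conformally invariant.

\section{Integration by parts on the M\"obius group}\label{s.ward}

In this section we prove Theorem \ref{t.general}. We abbreviate $\mu=\mu_q$ and $A=A_q$. The argument is a probabilistic form of what physicists call a special conformal Ward identity.

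\subsection{Special conformal maps}

Let $\iota(x)=x/|x|^2$, and for $b\in\R^d$ let $\phi_b(x)=\iota(\iota(x)-b)$. This map fixes $0$ and has inverse $\phi_{-b}$. One computes that
\[
|\phi_b'(x)|=\frac1{1-2b\cdot x+|b|^2|x|^2},\qquad |\phi_b(x)|^2=|x|^2|\phi_b'(x)| ,
\]
and that, for small $|b||x|$,
\begin{equation}\label{e.expand}
\phi_b(x)=x+2(b\cdot x)x-|x|^2b+O(|b|^2|x|^3).
\end{equation}
Under the substitution $y'=\phi_b(y)$, the measure $|y'|^{q-d}dy'$ becomes $J_b|y|^{q-d}dy$, where $J_b=|\phi_b'(y)|^{(d+q)/2}$. Covariance therefore gives
\begin{equation}\label{e.change}
\mu[F(\gamma)]=\mu[F(\phi_b\gamma)J_b]
\end{equation}
for every $\mu$-integrable $F$.

We will apply this to two kinds of vector observables $Y$: the endpoint $y$, and the weighted centers $Y_\psi=\int_0^1\psi(s)\gamma_s\,ds$, where $\psi$ is smooth on $[0,1]$. Define
\[
\dv Y=\sum_{i=1}^d\frac{\partial}{\partial b_i}Y_i(\phi_b\gamma)\Big|_{b=0}.
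\]
From \eqref{e.expand} we have $\dv y=(2-d)|y|^2$.

For $Y_\psi$ we must also account for the change of time. Put $a(s)=|\phi_b'(\gamma_s)|^\beta$ and $\theta(s)=\int_0^sa\big/\int_0^1a$. Then
\[
L(\phi_b\gamma)=L\int_0^1a(s)\,ds,\qquad
Y_\psi(\phi_b\gamma)=\int_0^1\psi(\theta(s))\,\phi_b(\gamma_s)\,\theta'(s)\,ds .
\]
Let $Z_s=\int_0^s(\gamma_t-\bar\gamma)\,dt$. Up to errors $O(|b|^2r^2)$,
\[
\frac{L(\phi_b\gamma)}L=1+2\beta\,b\cdot\bar\gamma,\qquad
\theta'(s)=1+2\beta\,b\cdot(\gamma_s-\bar\gamma),\qquad
\theta(s)=s+2\beta\,b\cdot Z_s .
\]
It follows that
\begin{equation}\label{e.div}
\dv Y_\psi=\int_0^1\Bigl(\psi(s)\bigl[(2\beta+2-d)|\gamma_s|^2-2\beta\,\gamma_s\cdot\bar\gamma\bigr]+2\beta\,\psi'(s)\,\gamma_s\cdot Z_s\Bigr)ds .
\end{equation}

\subsection{Proof of the general relation}

\begin{lemma}\label{l.ward}
For $Y=y$ and for $Y=Y_\psi$,
\[
A\bigl[\dv Y-2(q+2)\,\bar\gamma\cdot Y+(d+q)\,y\cdot Y\bigr]=0 .
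\]
\end{lemma}

\begin{proof}
Suppose that $|X|\le Cr^2$, and that dilating the curve by $\lambda$ multiplies $X$ by $\lambda^2$. Covariance under dilations gives $\mu[X;L\le l]=l^\alpha A[X]$, where $\alpha=(q+2)/\beta$. Fix a smooth $f\ge0$, supported in $[1,2]$ and not identically zero. Then
\begin{equation}\label{e.scaling}
\mu[Xf(L)]=c_fA[X],\qquad \mu[XLf'(L)]=-\alpha c_fA[X],
\end{equation}
where $c_f=\alpha\int f(l)l^{\alpha-1}dl>0$.

We would like to differentiate \eqref{e.change} for $\Phi=f(L)Y_i$, and to do so we first cut off large curves. Let $\chi_K(\gamma)=\chi(r/K)$, where $\chi$ is a Lipschitz function with values in $[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Since $q>0$, the function $\chi_K\Phi$ is integrable. Take $b=\eps e_i$ with $\eps K$ small. By \eqref{e.change},
\[
\mu\bigl[\chi_K(\phi_b\gamma)\bigl(\Phi(\phi_b\gamma)J_b-\Phi(\gamma)\bigr)\bigr]
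=\mu\bigl[\bigl(\chi_K(\gamma)-\chi_K(\phi_b\gamma)\bigr)\Phi(\gamma)\bigr].
\]
Both integrands vanish unless $r\le4K$ and $L\le4$. The one on the left is at most $C\eps r^2$ in absolute value. Since $\phi_b$ changes $r$ by at most $C\eps r^2$, the one on the right is at most $C\eps r^2\mathbf 1_{\{r\ge K/2\}}$ in absolute value. Here $C$ does not depend on $K$.

Divide by $\eps$, let $\eps\to0$, and then let $K\to\infty$. Since $\mu[r^2;L\le4]<\infty$, dominated convergence applies. Summing over $i$, we obtain
\[
\mu\bigl[f(L)\dv Y+2\beta Lf'(L)\,\bar\gamma\cdot Y+(d+q)f(L)\,y\cdot Y\bigr]=0 .
\]
The lemma now follows from \eqref{e.scaling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
Taking $Y=y$ in Lemma \ref{l.ward} gives $(q+2)A[|y|^2-2\bar\gamma\cdot y]=0$, so that
\begin{equation}\label{e.mid}
A[\bar\gamma\cdot y]=\tfrac12A[R_e^2].
\end{equation}
Taking $Y=Y_\psi$ and using \eqref{e.div} gives
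\begin{multline*}
\int_0^1\psi(s)\bigl[(2\beta+2-d)\Gamma(s,s)-2(\beta+q+2)\bar\Gamma(s)+(d+q)\Gamma(s,1)\bigr]ds\\
=-2\beta\int_0^1\psi'(s)\Bigl(\int_0^s\Gamma(s,t)\,dt-s\bar\Gamma(s)\Bigr)ds .
\end{multline*}
This is \eqref{e.profile} in the sense of distributions. Since $\Gamma$ is continuous, it also holds pointwise. When $\psi=1$, the identity reads
\[
(2\beta+2-d)A[R_m^2]-2(\beta+q+2)A[R_m^2-R_g^2]+(d+q)A[\bar\gamma\cdot y]=0 .
\]
Substituting \eqref{e.mid} and multiplying by two gives \eqref{e.main}.
\end{proof}

\section{Loop-erased walk overview}\label{s.overview}

From now on $d=3$. We use bold letters for laws on the lattice.

\subsection{Exact formulas}

The facts in this subsection are standard; see \cite[Chapter 9]{LL} and \cite{La}. Let $G$ be the Green's function of simple random walk, so that $G(x,y)\sim3/(2\pi|x-y|)$. Let $G_A$ be the Green's function of the walk killed on hitting $A$. If each $t$-step walk has weight $6^{-t}$, then the walks with loop erasure $\eta=(\eta_0,\dots,\eta_n)$ have total weight
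\begin{equation}\label{e.weight}
w(\eta)=6^{-n}\prod_{i=0}^nG_{\{\eta_0,\dots,\eta_{i-1}\}}(\eta_i,\eta_i)=6^{-n}\det\bigl(G(\eta_i,\eta_j)\bigr)_{i,j}.
\end{equation}
In particular, the product does not depend on the order of the vertices. The analogous formula holds for a walk killed on leaving a ball.

Let $\bP_{x,y}$ be the probability measure $w/G(x,y)$ on self-avoiding paths from $x$ to $y$. Its time reversal is $\bP_{y,x}$. Let $\bP_{x,\infty}$ be the law of the loop erasure of an infinite walk from $x$.

Write $H_\eta(u)$ for the probability that a walk from $u$ hits $\eta$, and does so first at the tip $\eta_n$. By reversal, for $u\notin\eta$ this is also the expected number of visits to $u$ made by a walk from the tip before it returns to $\eta$. Let $\Es_\eta$ be the probability that a walk from the tip never returns to $\eta$. Then $H_\eta(u)/G(0,u)\to\Es_\eta$ as $u\to\infty$. For $\eta$ starting at $0$,
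\begin{equation}\label{e.prefix}
\bP_{0,y}(\text{begins with }\eta)=\frac{w(\eta)H_\eta(y)}{G(0,y)},\qquad
\bP_{0,\infty}(\text{begins with }\eta)=w(\eta)\Es_\eta .
\end{equation}
Finally, let $\eta^-$ be $\eta$ with its tip removed. Splitting a walk at its first and last visits to the tip gives
\begin{equation}\label{e.hadamard}
G_{\eta^-}(u,v)-G_\eta(u,v)=g_\eta H_\eta(u)H_\eta(v),\qquad g_\eta=G_{\eta^-}(\eta_n,\eta_n).
\end{equation}

\subsection{The infinite curve}

The next proposition lists the results on the scaling limit that we take from the literature.

\begin{proposition}\label{p.known}
Let $\eta$ have law $\bP_{0,\infty}$.
\begin{enumerate}
\item[(a)] As $M\to\infty$, the curve $\eta^M$ converges in law, locally uniformly, to a curve $\gamma^\infty:[0,\infty)\to\R^3$ \cite[Theorem 1.8]{HLS}.
\item[(b)] Almost surely $\gamma^\infty$ is simple \cite{SS}. Its occupation measure on $\R^3\setminus\{0\}$ is a deterministic multiple of the $\beta$-dimensional Minkowski content of its trace \cite[Theorem 1.1]{HLS}.
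\item[(c)] The law of the trace, with $\infty$ added, is invariant under orthogonal maps and dilations \cite{Ko}, and under $\iota$ \cite{CLS,Univ}.
\item[(d)] For all $R,\eps>0$ there is a $\rho>0$ such that, for large $M$, the following holds with probability at least $1-\eps$. From every $z\in M^{-1}\Z^3\cap B(0,R)$ within distance $\rho$ of $\eta^M$, an independent walk hits $\eta^M$ before leaving $B(z,\eps)$ with probability at least $1-\eps$ \cite[Theorem 3.1]{SS}.
\item[(e)] Let $\tau_R$ be the number of steps that $\eta$ takes to reach distance $R$. There are $C,c,a>0$ such that $\bP(\tau_R\le R^\beta/\lambda)\le Ce^{-c\lambda^a}$ for all $R,\lambda\ge1$ (\cite[Section 8]{Sh}, combined with \cite{LS1}).
\end{enumerate}
\end{proposition}

Some of these are stated in the sources for the walk stopped on leaving a ball. To pass to the infinite walk, take radii $R\ll R'\ll R''$. Except with probability $O(R/R'+R'/R'')$, the walk does not return to radius $R$ after reaching $R'$, and does not return to radius $R'$ after reaching $R''$. On this event, the infinite loop erasure and the one stopped at $R''$ share an initial segment that contains all of their points in $B(0,R)$.

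The same return estimate shows that $\gamma^\infty(t)\to\infty$, and that the convergence in (a) is uniform on $[0,\infty]$ in the spherical metric. Also, $\gamma^\infty$ can be coupled so as to lie in a Brownian trace. Hence it almost surely misses any given point other than $0$, and any given closed ray not containing $0$.

\subsection{The covariant family}\label{ss.family}

Let us regard a simple curve as an oriented arc in $\R^3\cup\{\infty\}$, together with its occupation measure on the interior of the arc. A M\"obius map $\phi$ acts by multiplying the measure by $|\phi'|^\beta$ and pushing it forward. The $\beta$-dimensional Minkowski content transforms by the same rule, because on a small ball $\phi$ multiplies all distances by nearly the same factor.

By (b), the trace of $\gamma^\infty$ determines its parametrization through the Minkowski content. Thus (c) implies that the law $P_{0,\infty}$ of $\gamma^\infty$ is invariant under orthogonal maps, under dilations, and under $\iota$ followed by reversal.

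For distinct $x,y\in\R^3\cup\{\infty\}$, define $P_{x,y}=\phi P_{0,\infty}$, where $\phi$ is any M\"obius map with $\phi(0)=x$ and $\phi(\infty)=y$. Two such maps differ by an orthogonal map and a dilation, so the choice does not matter. The family is covariant by construction, and inversion invariance says that the reversal of $P_{x,y}$ is $P_{y,x}$. If $x$ and $y$ are finite, then the occupation measure is finite near $x$, and by reversal it is finite near $y$. We have therefore defined a M\"obius covariant family of index $\beta$. Note that $P_{x,\infty}$ is the law of $x+\gamma^\infty$, and that
\begin{equation}\label{e.invert}
P_{0,y}\text{ is the reversal of }\iota P_{x,\infty}\quad\text{when }x=\iota(y).
\end{equation}

\section{From the lattice to the continuum}\label{s.lerw}

\subsection{Overview of the proofs}

We still have to show that $P_{0,y}$ is the limit of the lattice walks from $0$ to $y_M$. By \eqref{e.prefix}, changing the target from $\infty$ to $y$ weights an initial segment by $H_\eta(y)/\Es_\eta$. This is the martingale used in the plane by Lawler, Schramm and Werner \cite{LSW}. It depends on the fine structure of the tip, so we will not try to take its limit. Instead we use \eqref{e.hadamard} to write it as a ratio of increments of two macroscopic quantities, a hitting probability and a capacity. There is a similar formula for changing the starting point of an infinite path. We will see that inversion turns one formula into the other.

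Throughout, $y_M/M\to y\ne0$.

\subsection{Comparison and tightness}

Write $\Lambda_R=[-R,R]^3$, and let $\|\cdot\|$ be the sup norm.

\begin{lemma}\label{l.compare}
Let $R$ be a sufficiently large integer, and let $\eta$ be a self-avoiding path from $0$ in $\Lambda_R$.
\begin{enumerate}
\item[(i)] If $\|u\|\ge3R/2$, then $H_\eta(u)\le C\Es_\eta/|u|$.
\item[(ii)] If $\eta$ first reaches $\partial\Lambda_R$ at its tip and $\|u\|\le R/2$, then $H_\eta(u)\le C\Es_\eta/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the probability that a walk from the tip leaves $\Lambda_{5R/4}$ before returning to $\eta$. After leaving, it avoids $\Lambda_R$ forever with probability bounded below, so $\Es_\eta\ge cp$. In case (i), its expected number of later visits to $u$ is at most $C/|u|$. Hence $H_\eta(u)\le Cp/|u|$, which proves (i).

For (ii), let $u^*$ be the reflection of $u$ in the plane of a face of $\Lambda_R$ that contains the tip. Run walks from $u$ and $u^*$ as mirror images until they reach this plane, and together from then on. Before that time, the first walk cannot hit the tip and the second cannot hit $\eta$. Thus $H_\eta(u)\le H_\eta(u^*)$, and (i) applies to $u^*$.
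\end{proof}

Let $\ell=\{ty:t\ge1\}$, and for small $\delta>0$ put
\[
U_\delta=\{z:|z|<1/\delta,\ \dist(z,\ell)>\delta\}.
\]
Let $\sigma_\delta$ be the first time that a curve leaves $U_\delta$.

\begin{lemma}\label{l.tight}
For large $M$, the law of $\eta^M[0,\sigma_\delta]$ under $\bP_{0,y_M}$ is at most $C(\delta,y)$ times its law under $\bP_{0,\infty}$. The laws of $\eta^M$ under $\bP_{0,y_M}$ are tight in $\mathcal C$. Under any subsequential limit $Q$ we have $\sigma_\delta\uparrow L$ almost surely as $\delta\downarrow0$, and for each $t$ the law of $\gamma[0,t]$ on the event $\{t<L\}$ is absolutely continuous with respect to that of $\gamma^\infty[0,t]$.
\end{lemma}

\begin{proof}
If $\eta^M\subset U_{\delta/2}$, then $H_\eta$ is harmonic on the $\delta M/2$-neighborhood of $M\ell$. The Harnack inequality along this tube gives $H_\eta(y_M)\le C(\delta)H_\eta(u)$, where $u$ is a lattice point next to $M\ell$ at distance about $6M/\delta$ from $0$. The first claim follows from Lemma \ref{l.compare}(i) and \eqref{e.prefix}.

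We next show that the rest of the path is small. The path is the loop erasure of a walk from $0$ to $y_M$, namely the Doob transform of $S$ by $G(\cdot,y_M)$. From a point $z$, this walk visits a set $V$ with probability at most
\begin{equation}\label{e.doob}
\bP^z(S\text{ hits }V)\,\frac{\sup_{v\in V}G(v,y_M)}{G(z,y_M)} .
\end{equation}
Fix $\eps'\ll\eps\ll|y|$ and work in rescaled units. By \eqref{e.doob}, the walk leaves $B(0,R)$ with probability $O(1/R)$. Line segments are polar for Brownian motion, so \eqref{e.doob} also shows that, for small $\delta$ and large $M$, the walk is unlikely to come within $\delta$ of $\ell$ at a point of $B(0,R)\setminus B(y,\eps')$. Hence $\eta^M(\sigma_\delta)\in B(y,\eps')$ with high probability. By \eqref{e.doob} again, a walk that has entered $B(y,\eps')$ later leaves $B(y,\eps)$ with probability $O(\eps'/\eps)$.

So with high probability $\eta^M[\sigma_\delta,L]\subset B(y,\eps)$. In that case $L-\sigma_\delta$ is at most the time that the reversed path takes to leave $B(y,\eps)$. The reversed path has law $\bP_{y_M,0}$. By \eqref{e.prefix}, Lemma \ref{l.compare}(i) and Proposition \ref{p.known}(a), this time is small in probability when $\eps$ is small. We conclude that the diameter and the duration of $\eta^M[\sigma_\delta,L]$ tend to zero in probability as $M\to\infty$ and then $\delta\to0$.

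The stopped curves are tight, by the first claim and Proposition \ref{p.known}(a). Hence so are the whole curves. Since $\overline{U_\delta}\subset U_{\delta/2}$, the estimate on $L-\sigma_\delta$ passes to the limit and shows that $\sigma_\delta\uparrow L$ under $Q$. The first claim passes to the limit on the open event $\{t<L,\ \gamma[0,t]\subset U_\delta\}$. Letting $\delta\downarrow0$ gives the absolute continuity.
\end{proof}

\subsection{Convergence of hitting probabilities}

For a closed set $A\subset\R^3$, let $\tau$ be its hitting time by a Brownian motion $B$. For $u,v\notin A$, define
\[
h_A(u)=P^u(\tau<\infty),\qquad e_A(u,v)=E^u\bigl[|B_\tau-v|^{-1};\,\tau<\infty\bigr].
\]
Thus $|u-v|^{-1}-e_A(u,v)$ is the Green's function of the complement of $A$. When $A$ is bounded, let $\capa A=\lim_{u\to\infty}|u|h_A(u)$.

We use the same letters for subsets of $M^{-1}\Z^3$. There the random walk replaces $B$, and $\frac{2\pi}3M\,G(Mu,Mv)$ replaces $|u-v|^{-1}$.

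\begin{lemma}\label{l.hit}
Couple a convergent sequence of the curves $\eta^M$ with its limit $\gamma$ so that the convergence is almost sure, and fix $t>0$. Let $A_M$ and $A$ be the traces of corresponding segments of $\eta^M$ and $\gamma$, of one of the following kinds:
\begin{enumerate}
\item the segment $[0,t]$ or $[t,\infty)$ of an infinite loop-erased walk;
\item the segment $[0,t]$ under $\bP_{0,y_M}$, on the event that $t<\sigma_\delta(\gamma)$.
\end{enumerate}
Let $u_M\to u$ and $v_M\to v$. On the event that $u,v\notin A$, we have $e_{A_M}(u_M,v_M)\to e_A(u,v)$ in probability. For the bounded segments, we also have $h_{A_M}(u_M)\to h_A(u)$ and $\capa A_M\to\capa A$ in probability.
\end{lemma}

\begin{proof}
Call a lattice arc \emph{$(\eps,\rho)$-hittable} if the following holds for every lattice point $z\in B(0,1/\eps)$ that is within $\rho$ of the arc and farther than $\eps$ from its endpoints: a walk from $z$ hits the arc before leaving $B(z,\eps)$ with probability at least $1-\eps$. We claim that for fixed $\eps\in(0,1)$, the probability that every subarc of the infinite path $\eta^M$ is $(\eps,\rho)$-hittable tends to one as $M\to\infty$ and then $\rho\to0$.

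Indeed, the limit curve is simple and the convergence is uniform in the spherical metric. So for small $\eps'<\eps/4$, with high probability any two points of $\eta^M\cap B(0,2/\eps)$ within distance $2\eps'$ are joined by a subarc of diameter at most $\eps/2$. On this event, if $\rho\le\eps'$ and $z$ is as in the definition, then all of $\eta^M\cap B(z,\eps')$ belongs to the given arc. The claim now follows from Proposition \ref{p.known}(d), applied with $\eps'$. By Lemma \ref{l.tight}, the claim also holds for the subarcs of $\eta^M[0,\sigma_\delta]$ under $\bP_{0,y_M}$.

Let $f$ be continuous and vanish at infinity. Consider the expectation of $f$ at the point where a walk from $u_M$ hits $A_M$, counting zero if it never does. Suppose that $A_M$ is $(\eps,\rho)$-hittable. Replacing $A_M$ by its closed $\rho$-neighborhood then changes this expectation by an amount that tends to zero with $\eps$. This is clear from the definition, except when the walk enters the neighborhood within $\eps$ of an endpoint or outside $B(0,1/\eps)$. The first exception has probability $O(\eps/\dist(u,A))$. The second contributes little, because $f$ vanishes at infinity and the walk is transient.

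For fixed $\rho$, the expectation for the neighborhood of $A_M$ converges, by Donsker's theorem, to the Brownian expectation for the neighborhood of $A$. (That neighborhood is a union of closed balls, so Brownian motion enters its interior as soon as it touches it.) As $\rho\to0$, the Brownian expectation converges to the one for $A$ itself.

Thus the hitting distributions converge against each such $f$. Taking $f$ to be a truncation of $|\cdot-v|^{-1}$ gives the claim for $e$, and taking $f=1$ on a large ball gives the claim for $h$. Finally, the last exit decomposition shows that $|u|h_{A_M}(u)$ approximates $\capa A_M$ for large $u$, uniformly over sets in a fixed ball. This gives the claim for the capacity.
\end{proof}

\begin{lemma}\label{l.strict}
Under $P_{0,y}$, and under any subsequential limit $Q$ from Lemma \ref{l.tight}, the function $t\mapsto\capa\gamma[0,t]$ is almost surely continuous and strictly increasing on $[0,L)$.
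\end{lemma}

\begin{proof}
Capacity is continuous along decreasing sequences of compact sets and along increasing sequences of sets, and points are polar. This gives continuity, and the same argument applies to $t\mapsto h_{\gamma[0,t]}(u)$.

Every nontrivial subarc $A$ of $\gamma^\infty$ is nonpolar. To see this, apply the preceding proof to a subarc with rational time endpoints. Hittability passes to the limit and shows that $h_A(u)>0$ for rational $u\notin A$ close enough to an interior point of $A$. M\"obius maps preserve nonpolarity, so the same holds under $P_{0,y}$. By Lemma \ref{l.tight}, under $Q$ as well the curve is simple on $[0,L)$ and its subarcs are nonpolar.

Now let $s<s'<t<L$, and put $A=\gamma[0,s]$ and $A'=\gamma[s',t]$. The complement of the arc $A$ is connected, and it contains the nonpolar set $A'$. So Brownian motion has positive probability of hitting $A'$ and never hitting $A$. The function $h_{A\cup A'}-h_A$ is therefore positive and harmonic outside a ball, and hence is at least $c/|u|$ for large $u$. It follows that $\capa(A\cup A')>\capa A$.
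\end{proof}

\subsection{Moving the endpoints}

\begin{proof}[Proof of Theorem \ref{t.limit}]
Let $Q$ be a subsequential limit as in Lemma \ref{l.tight}. We will show that both $P=Q$ and $P=P_{0,y}$ satisfy
\begin{equation}\label{e.char}
E_P\int_0^LF(\gamma[0,t])\,d\capa\gamma[0,t]
=|y|\,E\int_0^\infty F(\gamma^\infty[0,t])\,dh_{\gamma^\infty[0,t]}(y)
\end{equation}
for all Borel $F\ge0$ on $\mathcal C$. We will then show that this forces $Q=P_{0,y}$.

\medskip\noindent\textbf{Moving the target.}
Let $\Delta_k$ denote the increment of a set function from $\eta[0,k-1]$ to $\eta[0,k]$. Divide \eqref{e.hadamard} by $G(0,v)$ and send $v$ to infinity. We find that adding the tip of $\eta$ increases the hitting probability from $u$ by $g_\eta H_\eta(u)\Es_\eta$. Doing the same with $u$, we find that it increases the lattice capacity $\operatorname{Cap}=\lim_u h(u)/G(0,u)$ by $g_\eta\Es_\eta^2$. By \eqref{e.prefix},
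\[
G(0,y_M)\,\bE_{0,y_M}\sum_{k\ge1}F(\eta[0,k])\,\Delta_k\operatorname{Cap}
=\bE_{0,\infty}\sum_{k\ge1}F(\eta[0,k])\,\Delta_kh(y_M),
\]
since both sides equal $\sum_{|\eta|\ge1}F(\eta)w(\eta)g_\eta H_\eta(y_M)\Es_\eta^2$.

Take $F$ to be a bounded continuous function of the rescaled path that vanishes unless the path is contained in $U_\delta$. Each sum is then a Stieltjes integral, bounded by a constant that depends only on $F$, $\delta$ and $y$. In rescaled units, $G(0,y_M)\operatorname{Cap}=(1+o(1))|y|^{-1}\capa$. By Lemma \ref{l.hit}, the monotone integrators converge at each time before $\sigma_{\delta/2}$, and their limits are continuous. Hence the integrals converge, and we obtain \eqref{e.char} for $P=Q$ and these $F$.

Both sides of \eqref{e.char} define measures carried by the union over $\delta$ of the open sets $\{\gamma\subset U_\delta\}$. On the left this is Lemma \ref{l.tight}, and on the right it holds because $\gamma^\infty$ misses $\ell$. So \eqref{e.char} holds for $Q$ and all Borel $F\ge0$.

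\medskip\noindent\textbf{Moving the starting point.}
Let $x=\iota(y)$, and choose $x_M\in\Z^3$ with $x_M/M\to x$. Consider first the loop erasure of a walk from $u$ that is stopped on leaving a large ball. Let $\zeta$ be a possible terminal segment, and regard its first vertex as its tip. In \eqref{e.weight}, list the vertices of $\zeta$ first, and sum over the rest of the path. This shows that the loop erasure ends with $\zeta$ with probability $W(\zeta)H_\zeta(u)$, where $W$ does not depend on $u$. Here all walks are killed outside the ball.

Let $\Delta'_k$ denote the increment of a set function from $\eta[k+1,\infty)$ to $\eta[k,\infty)$, and put $\mathcal E_A=G-G_A$. We claim that
\begin{equation}\label{e.back}
\bE_{x_M,\infty}\sum_{k\ge0}F(\eta[k,\infty))\,\Delta'_k\mathcal E(0,0)
=\bE_{0,\infty}\sum_{k\ge0}F(\eta[k,\infty))\,\Delta'_k\mathcal E(0,x_M).
\end{equation}
In the ball, \eqref{e.hadamard} shows that both sides equal $\sum_\zeta F(\zeta)W(\zeta)g_\zeta H_\zeta(x_M)H_\zeta(0)^2$. Now let the ball grow, with $M$ fixed and with $F$ a bounded function of finitely many steps. The loop erasure almost surely stabilizes in every finite set, so each term converges. The increments sum to at most $G(0,0)$. Their tails are small uniformly in the ball, because the loop erasure after step $k$ is contained in $S[k,\infty)$. Bounded convergence gives \eqref{e.back} for these $F$, and hence for all bounded measurable $F$.

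Next take $F$ to be a bounded function of the rescaled terminal segment, continuous for uniform convergence in the spherical metric, that vanishes when the segment comes within $\delta$ of $\{0,x\}$. We pass to the limit with Lemma \ref{l.hit}, as before, and obtain
\begin{multline}\label{e.backlimit}
E_{P_{x,\infty}}\int_0^\infty F(\gamma[t,\infty))\,\bigl(-de_{\gamma[t,\infty)}(0,0)\bigr)\\
=E_{P_{0,\infty}}\int_0^\infty F(\gamma[t,\infty))\,\bigl(-de_{\gamma[t,\infty)}(0,x)\bigr).
\end{multline}
(The limiting integrators are continuous by \eqref{e.kelvin} below.) Under both laws, every terminal segment with $t>0$ avoids $0$ and $x$. So \eqref{e.backlimit} extends to all Borel $F\ge0$.

Let $A$ be such a segment, and let $A^*=\iota(A)\cup\{0\}$. The Kelvin transform gives $e_A(u,v)=|\iota(u)|\,|\iota(v)|\,e_{A^*}(\iota(u),\iota(v))$. Letting $u\to0$, and then $v\to0$, we find that
\begin{equation}\label{e.kelvin}
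e_A(0,x)=|y|\,h_{A^*}(y),\qquad e_A(0,0)=\capa A^* .
\end{equation}
Now invert and reverse the curves in \eqref{e.backlimit}. Terminal segments become initial segments, $P_{x,\infty}$ becomes $P_{0,y}$ by \eqref{e.invert}, and $P_{0,\infty}$ is unchanged. By \eqref{e.kelvin}, the result is exactly \eqref{e.char} for $P=P_{0,y}$.

\medskip\noindent\textbf{Uniqueness.}
For $c>0$, let $\gamma^{(c)}$ be the initial segment of capacity $c$ if $c<\capa\gamma[0,L]$, and let it be a cemetery state otherwise. By Lemma \ref{l.strict}, the left side of \eqref{e.char} equals $\int_0^\infty E_P[F(\gamma^{(c)})]\,dc$, where $F$ is zero on the cemetery. We may multiply $F$ by any function of the capacity. It follows that for almost every $c$, the law of $\gamma^{(c)}$ is the same under $Q$ and $P_{0,y}$. Choose a countable dense set of such values.

These marginal laws determine the joint laws. Indeed, let $c_1<\dots<c_j$ belong to the set. A segment determines all of the shorter ones. For $i<j$, the probability that $\gamma^{(c_i)}$ lies in a given set $V$ of curves while $\gamma^{(c_{i+1})}$ is the cemetery equals
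\[
P\bigl(\gamma^{(c_i)}\in V\bigr)-P\bigl(\gamma^{(c_{i+1})}\text{ has an initial segment of capacity $c_i$ in }V\bigr).
\]
Finally, by Lemma \ref{l.strict} the segments $\gamma^{(c)}$ exhaust $\gamma[0,L)$, so they determine the curve. Hence $Q=P_{0,y}$.
\end{proof}

\subsection{Conclusion of the proofs}

To pass to the limit in the moments, we must show that short paths of large extent have little weight. This includes paths that travel far and then return close to the origin, which is the reason for part (ii) of Lemma \ref{l.compare}.

\begin{lemma}\label{l.tail}
For all sufficiently large integers $R$ and all $N$, the paths with $|\eta|\le N$ and $4R\le\max_i\|\eta_i\|<8R$ have total weight at most $CR^2\,\bP_{0,\infty}(\tau_R\le N)$.
\end{lemma}

\begin{proof}
Fix the endpoint $u\in\Lambda_{8R}$. Let $\zeta$ be the initial segment up to the first visit to $\partial\Lambda_R$ if $\|u\|\ge2R$, and up to the first visit to $\partial\Lambda_{4R}$ otherwise. By \eqref{e.prefix} and Lemma \ref{l.compare}, the paths to $u$ that begin with $\zeta$ have total weight
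\[
w(\zeta)H_\zeta(u)\le CR^{-1}w(\zeta)\Es_\zeta=CR^{-1}\,\bP_{0,\infty}(\text{begins with }\zeta).
\]
Summing over $\zeta$ with $|\zeta|\le N$ gives at most $CR^{-1}\bP_{0,\infty}(\tau_R\le N)$. There are $O(R^3)$ choices of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lerw}]
Take $M=N^{1/\beta}$, so that $|\eta|\le N$ exactly when $L(\eta^M)\le1$. Let
\[
\mu^M=\frac{2\pi}{3M^2}\sum_{|\eta|\ge1}w(\eta)\,\delta_{\eta^M}.
\]
Write $[My]$ for the lattice point nearest to $My$. Apart from the path with no steps, $\mu^M$ is the integral over $y\in\R^3$ of the rescaled law $\bP_{0,[My]}$ against the density $\frac{2\pi}3M\,G(0,[My])$. This density converges to $1/|y|$ and is at most $C/|y|$. By Theorem \ref{t.limit} and dominated convergence, $\mu^M[F]\to\mu_2[F]$ for every bounded continuous $F$ that vanishes for large $r$. Here $\mu_2$ is built from the family of Section \ref{ss.family}.

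For a unit vector $v$, we have $P_{0,sv}(L=1)=P_{0,v}(L=s^{-\beta})$, which is zero for all but countably many $s$. Hence $\mu_2\{L=1\}=0$, and we may insert the indicator of $\{L\le1\}$ in this convergence. Summing Lemma \ref{l.tail} over dyadic scales and using Proposition \ref{p.known}(e) gives constants $C,c',a'>0$ such that
\[
\mu^M\{L\le1,\ r\ge K\}\le Ce^{-c'K^{a'}}
\]
for all $K\ge1$ and all large $M$. Consequently
\begin{equation}\label{e.moments}
\mu^M[X;\,L\le1]\longrightarrow A_2[X]<\infty
\end{equation}
for every continuous $X\ge0$ that is bounded by a polynomial in $r$.

The lattice quantities $M^{-2}R_\bullet^2(\eta)$ differ from $R_\bullet^2(\eta^M)$ by $O(r/M)$, where $r$ is the radius of $\eta^M$. Applying \eqref{e.moments} to the numerator and the denominator of $\langle\cdot\rangle_N$, we find that
\[
D_\bullet(k)=\frac{A_2[R_\bullet^2|y|^k]}{A_2[1]}=\frac{A_{2+k}[R_\bullet^2]}{A_2[1]} .
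\]
These numbers are positive, because $\mu_2\{L\le1\}>0$ by scaling and the three sizes are positive almost everywhere. By \eqref{e.moments} we also have $A_{2+k}[r^2]<\infty$. Theorem \ref{t.general}, with $d=3$ and $q=2+k$, now gives the stated relation. The case $k=0$ is \eqref{e.lerw}.
\end{proof}

\section{Questions}\label{s.questions}

\begin{enumerate}
\item Theorem \ref{t.lerw} averages over all lengths up to $N$. Does it hold for paths with exactly $N$ steps? A local limit theorem for the length, jointly with the shape, should be the main ingredient.
\item Does \eqref{e.saw} hold for self-avoiding walk on $\Z^3$? We have not proved this. A measurement of $D_m$ as accurate as the existing ones of $D_e$ and $D_g$ would make it a considerably sharper test of conformal invariance.
\item Relation \eqref{e.main} leaves one amplitude ratio free. Is there a second relation that determines it, at least in the plane?
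\item What does the argument of Section \ref{s.ward} give for rings, stars, or chains attached to a wall? A ring has no endpoints, so one should expect its first nontrivial identity to involve fourth moments.
\end{enumerate}

\end{document}
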